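\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\g}{\mathfrak g}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathcal C}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\begin{center}
{\Large Discrete Toda field equations\\ for an arbitrary Cartan matrix}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A Lax pair and the solution of the Goursat problem are found for the
fully discrete Toda field equation with any generalized Cartan matrix.
For every simple Lie algebra the equation is proved to be Darboux
integrable, and all its rational integrals are described. For the
remaining indecomposable matrices it has no nonconstant integrals. For
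every affine algebra, twisted or not, infinitely many independent local
conservation laws are constructed.
\end{abstract}

\section{Introduction}

Consider the following chain of $N$ equations for functions
$t^i=t^i(u,v)$ of two integer variables:
\begin{equation}\label{toda}
t^it^i_{uv}-t^i_ut^i_v=
\prod_{j<i}(t^j_u)^{-a_{ij}}\prod_{j>i}(t^j_v)^{-a_{ij}},
\qquad 1\le i\le N.
\end{equation}
The lower indices $u$, $v$ stand for the unit shifts, $F_u=D_uF$ and
$F_v=D_vF$, and $F(n,m)$ means $D_u^nD_v^mF$. The matrix $A=(a_{ij})$ is
an indecomposable generalized Cartan matrix, so it is of finite, affine
or indefinite type \cite{kac}. It need not be symmetrizable, and its
nodes may be numbered in any order. The chain is a lattice version of
the Toda field equation
$\partial_x\partial_y\ln t^i=\prod_j(t^j)^{-a_{ij}}$.

The two chains of Habibullin \cite{hab} come from (\ref{toda}). Take the
Hirota--Miwa equation $t^kt^k_{uv}-t^k_ut^k_v=t^{k-1}_ut^{k+1}_v$ for
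$0\le k\le\ell$. Put $t^{-1}_u=t^1_v$ at one end, and $t^{\ell+1}=1$ or
$t^{\ell+1}_v=t^{\ell-1}_u$ at the other. This is (\ref{toda}) for the
series $C$ or $\tilde C$, and the functions $\ln(t^{k+1}/t^k)$ solve the
equations for which Lax pairs were found in \cite{hab}. The other Lie
algebras were left there as an open problem.

Garifullin, Habibullin and Yangubaeva \cite{ghy} proposed (\ref{toda}),
in the variables $-\ln t^i$, as an integrable discretization for all
finite and affine matrices. They found Lax pairs for $A_N$, $B_N$,
$C_N$, $A_1^{(1)}$, $D_N^{(2)}$ and complete sets of integrals for
$A_2$, $B_2$, $C_2$, $G_2$, $D_3$. Smirnov proved Darboux integrability
for the series $A$ and $C$ \cite{sm1}. He later treated all simple
algebras, but for the semi-discrete equation, in which one variable is
continuous \cite{sm2}. Habibullin and Khakimova \cite{hk1,hk2} studied
Lax pairs for $A^{(1)}_{N-1}$ and $D^{(2)}_N$, with conservation laws
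and symmetries in particular cases. (These labels are those of the cited
papers, some of which name the chain after the transposed matrix.) To
our knowledge, integrability of (\ref{toda}) has remained unproved for
the general $D_N$, for $E_6$, $E_7$, $E_8$, $F_4$, and for most affine
types. We treat all the matrices by one method.

The equations (\ref{toda}) can be solved rationally, one after another,
for the values at any one vertex of a square. Hence the \emph{row}
variables $t^i(n,0)$ and the \emph{column} variables $t^i(0,m)$,
$n,m\in\mathbb Z$, serve as independent dynamical variables. The shifts
$D_u$, $D_v$ are commuting automorphisms of the field $\K$ of rational
functions in them. Interchanging $u$ with $v$ and reversing the
numbering of the nodes preserves the form of (\ref{toda}). It is
therefore enough to prove each statement for one direction.

A function $I\in\K$ is a \emph{$u$-integral} if $I_u=I$. The chain is
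\emph{Darboux integrable} if it has $u$-integrals $I_1,\dots,I_N$, with
$I_i$ depending on $t(0,0),\dots,t(0,o_i)$ and
$\det(\partial I_i/\partial t^j(0,o_i))\ne0$, and a similar set of
$v$-integrals \cite{sm2}. The number $o_i$ is the order of $I_i$. A
\emph{conservation law} is a pair $\rho,\sigma\in\K$ with
$\rho_v-\rho=\sigma_u-\sigma$. It is \emph{trivial} if, up to additive
constants, $\rho=\chi_u-\chi$ and $\sigma=\chi_v-\chi$ for some
$\chi\in\K$.

Our main results are the next three propositions.

\medskip
{\bf Proposition 1.} For every $A$ the chain (\ref{toda}) has the Lax
pair (\ref{lax}). Its solution is expressed through the dynamical
variables by the formula (\ref{sol}).

\medskip
{\bf Proposition 2.} If $A$ is of finite type, the chain is Darboux
integrable. The $N$ Laurent polynomials (\ref{int}) and their $v$-shifts
are algebraically independent and generate the field of all
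$u$-integrals. If $A$ is not of finite type, every $u$-integral and
every $v$-integral is constant.

\medskip
{\bf Proposition 3.} If $A$ is of affine type, the Lax pair can be
realized by finite matrices with a spectral parameter. In each direction
it yields an infinite sequence of conservation laws, given by Laurent
polynomials, no nonzero linear combination of which is trivial.

\medskip
Thus, among generalized Cartan matrices, the criterion of Shabat and
Yamilov \cite{sy} holds on the lattice: Darboux integrability is
equivalent to finite type. In Section 6 we show that degrees grow
exponentially for indefinite $A$, in spite of the Lax pair.

Several ingredients are borrowed. The single step (\ref{step}) is a form
of the gauge transformation of discrete Miura opers \cite{mv,fksz}; we
use the fact that $N$ such steps make up (\ref{toda}). Formula
(\ref{sol}) is modelled on that of Leznov and Saveliev \cite{ls}, and
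related identities for generalized minors appear in \cite{fz,yz}. The
integrals are gauge invariants in the sense of the difference
Drinfeld--Sokolov reduction \cite{sts} and resemble $q$-characters
\cite{fr}. Deriving conservation laws from a formal eigenfunction is a
standard method \cite{ds,hk2}. What has to be proved here is that a
local eigenfunction exists for every affine type and that the laws are
independent. Coxeter cells of affine groups were used for
finite-dimensional integrable systems in \cite{wil}.

\section{Lax pair of the chain}

Let $\g$ be the Kac--Moody algebra with Chevalley generators
$e_i,f_i,h_i$ and simple roots $\alpha_i$, where $\alpha_i(h_j)=a_{ij}$.
It is graded by the height of roots: $\deg e_i=1$, $\deg f_i=-1$. On an
integrable module over $\g'=[\g,\g]$ each triple $e_i,f_i,h_i$
integrates to a representation $\varphi_i$ of $SL_2$. Extend the scalars
to $\K$ and put
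\[
X_i(p)=\varphi_i\begin{pmatrix}1&p\\0&1\end{pmatrix}=e^{pe_i},\qquad
Y_i(r)=\varphi_i\begin{pmatrix}r&0\\-1&1/r\end{pmatrix}=r^{h_i}e^{-rf_i}.
\]
These operators satisfy
\begin{align}
Y_i(r)X_j(p)&=X_j(r^{a_{ji}}p)\,Y_i(r) &&\text{for } i\ne j,\label{rel1}\\
Y_i(r')X_i(p)&=X_i(rr'p)\,Y_i(r) &&\text{for } p=1/r'-1/r.\label{rel2}
\end{align}
The first relation follows from $[f_i,e_j]=0$ and
$[h_i,e_j]=a_{ji}e_j$. The second is an identity of $2\times2$ matrices.

Introduce the variables
\begin{equation}\label{pr}
p_i=\frac1{t^it^i_u}\prod_{j<i}(t^j_u)^{-a_{ij}}\prod_{j>i}(t^j)^{-a_{ij}},
\qquad r_i=\frac{t^i}{t^i_v},
\end{equation}
and the linear system
\begin{equation}\label{lax}
\begin{aligned}
\Psi_u&=U\Psi, & U&=X_N(p_N)\cdots X_1(p_1),\\
\Psi_v&=V\Psi, & V&=Y_1(r_1)\cdots Y_N(r_N).
\end{aligned}
\end{equation}
Its consistency condition is
\begin{equation}\label{zc}
U_vV=V_uU.
\end{equation}
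Define $\U_n$ and $\V_m$ for all integers $n,m$ by
\[
\U_0=\V_0=1,\qquad \U_{n+1}=U(n,0)\,\U_n,\qquad \V_{m+1}=V(0,m)\,\V_m .
\]
Choose fundamental weights $\omega_i$, so that
$\omega_i(h_j)=\delta_{ij}$. Let $L_i$ be the irreducible module of
highest weight $\omega_i$ with highest vector $|i\rangle$. Let
$\langle i|$ be the functional equal to $1$ on $|i\rangle$ and to $0$ on
the other weight spaces. The following lemma is the precise form of
Proposition 1.

\medskip
{\bf Lemma 1.} (a) The chain (\ref{toda}) implies (\ref{zc}) in every
integrable module.

(b) Let the module be graded compatibly with the height, and let no
$e_i$ act by zero. Then (\ref{zc}), as an equation for $t_{uv}$ with
independent $t,t_u,t_v$, is equivalent to (\ref{toda}).

(c) For all $n,m\in\mathbb Z$,
\begin{equation}\label{sol}
t^i(n,m)=t^i(n,0)\,\langle i|\,\U_n\V_m^{-1}\,|i\rangle .
\end{equation}

Proof. (a) Let $p_j^{(i)}$ and $U^{(i)}$ be obtained from $p_j$ and $U$
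by replacing the functions $t^i,\dots,t^N$ with $t^i_v,\dots,t^N_v$.
Then $U^{(N+1)}=U$ and $U^{(1)}=U_v$. After division by $t^it^i_u$ the
$i$-th equation (\ref{toda}) reads
\[
1/r_{i,u}-1/r_i=p_i^{(i+1)}.
\]
By (\ref{pr}), the ratio $p_j^{(i)}/p_j^{(i+1)}$ equals
$r_{i,u}^{a_{ji}}$ for $j>i$, equals $r_ir_{i,u}$ for $j=i$, and equals
$r_i^{a_{ji}}$ for $j<i$. So (\ref{rel1}) and (\ref{rel2}) give
\begin{equation}\label{step}
Y_i(r_{i,u})\,U^{(i+1)}=U^{(i)}\,Y_i(r_i).
\end{equation}
Using this for $i=N,\dots,1$ in turn, we get (\ref{zc}).

(b) Take a solution $t_{uv}$ of (\ref{zc}), and mark with a hat the
quantities computed from the solution of (\ref{toda}). By (a),
$\hat U_vU_v^{-1}=\hat V_uV_u^{-1}$. The component of degree one is
$\sum_i(\hat p_{i,v}-p_{i,v})e_i$ on the left and zero on the right. The
operators $e_i$ are linearly independent, because they are nonzero
eigenvectors of all $\operatorname{ad}h_j$ and the rows of $A$ are
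distinct. Hence $p_{i,v}=\hat p_{i,v}$. These equalities determine
$t^1_{uv},\dots,t^N_{uv}$ successively.

(c) By (\ref{zc}), $(D_v^m\U_n)\V_m=(D_u^n\V_m)\U_n$. Therefore
$\U_n\V_m^{-1}=(D_u^n\V_m)^{-1}(D_v^m\U_n)$. Since
$U|i\rangle=|i\rangle$ and $\langle i|V=r_i\langle i|$, the matrix
element of the right-hand side telescopes to $t^i(n,m)/t^i(n,0)$.
$\square$

\section{Powers of the Coxeter element}

Let $s_i$ be the simple reflections and $c=s_1\cdots s_N$. Write
$\mu\ge\mu'$ if $\mu-\mu'$ is a nonnegative combination of simple roots.
We use two published results.

\medskip
(F) Let $A$ be of finite type, and let $-\omega_{i^*}$ be the lowest
weight of $L_i$. There are positive integers $m_i$ such that
\[
\omega_i>c\,\omega_i>\dots>c^{m_i}\omega_i=-\omega_{i^*},
\]
and $m_i+m_{i^*}$ is the Coxeter number
\cite[Propositions 1.3 and 1.7]{yz}.

(S) In an infinite irreducible Coxeter group, any number of repetitions
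of a word listing each generator once is a reduced word \cite{sp}. This
applies to the Weyl group whenever $A$ is not of finite type.

\medskip
Fix $i$. To a sequence of indices $j_1,\dots,j_l$ attach weights and
integers by
\[
\mu_0=\omega_i,\qquad k_\nu=\mu_{\nu-1}(h_{j_\nu}),\qquad
\mu_\nu=s_{j_\nu}\mu_{\nu-1}=\mu_{\nu-1}-k_\nu\alpha_{j_\nu}.
\]
Call the sequence \emph{descending} if all $k_\nu\ge0$. A reduced word
is descending, since $w^{-1}h_j$ is a positive coroot when $s_jw$ is
longer than $w$. The simple roots are linearly independent, so the
sequence $1,\dots,N$ repeated $m$ times is descending exactly when
\begin{equation}\label{desc}
\omega_i\ge c^{-1}\omega_i\ge\dots\ge c^{-m}\omega_i .
\end{equation}
The same holds for $N,\dots,1$ with $c$ in place of $c^{-1}$. If $A$ is
not of finite type, (\ref{desc}) holds for all $m$ by (S). In finite
type it holds for $m\le m_{i^*}$ by (F), because
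$c^{-m}\omega_i=-c^{\,m_{i^*}-m}\omega_{i^*}$.

For a descending sequence put $\xi_0=|i\rangle$ and
$\xi_\nu=f_{j_\nu}^{k_\nu}\xi_{\nu-1}/k_\nu!$. The weights $\mu_\nu$ lie
in the Weyl orbit of $\omega_i$, hence at the ends of their root
strings. So $\xi_{\nu-1}$ and $\xi_\nu$ are the highest and the lowest
vector of an irreducible $\varphi_{j_\nu}(SL_2)$-module of dimension
$k_\nu+1$.

\medskip
{\bf Lemma 2.} Let $j_1,\dots,j_l$ be descending, and let
$g_\nu=Y_{j_\nu}(z_\nu)^{\pm1}$ with any nonzero $z_\nu$. Then
$g_l\cdots g_1|i\rangle$ equals $\pm\xi_l$ plus vectors of weights
strictly greater than $\mu_l$.

\medskip
Proof. Let $[\xi]$ be the span of the vectors $x_1\cdots x_b\xi$, where
$b\ge1$ and the $x$'s are positive root vectors. We show by induction
that $g_\nu\cdots g_1|i\rangle\in\pm\xi_\nu+[\xi_\nu]$. Put $j=j_\nu$.
The lower left entry of the $2\times2$ matrix defining $g_\nu$ is
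$\mp1$. In the symmetric power of degree $k_\nu$ this gives
$g_\nu\xi_{\nu-1}\in\pm\xi_\nu+[\xi_\nu]$.

Let $\mathfrak n^j$ be the sum of the positive root spaces other than
$\mathbb Ce_j$. Since $e_j\xi_{\nu-1}=0$, the
Poincar\'e--Birkhoff--Witt theorem shows that $[\xi_{\nu-1}]$ is spanned
by the products in which all the $x$'s lie in $\mathfrak n^j$. The space
$\mathfrak n^j$ is stable under conjugation by $\varphi_j(SL_2)$.
Therefore $g_\nu[\xi_{\nu-1}]\subset[\xi_\nu]$. $\square$

\medskip
Let $\C\subset\K$ be the field generated by the column variables. The
next lemma says how much of a distant column is independent of the given
one.

\medskip
{\bf Lemma 3.} Suppose that for each $i$ the inequalities (\ref{desc})
hold with $m=l_i\ge0$, and let $n>\max l_i$. Then the functions
$t^i(-n,m)$, where $1\le i\le N$ and $0\le m\le l_i$, are algebraically
independent over $\C$. For these $m$ the ratio
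$F_{i,m}=t^i(-n,m)/t^i(-n,0)$ is a polynomial over $\C$ in the
$p_j(-k,0)$, $1\le k\le n$, of total degree
$\hgt(\omega_i-c^{-m}\omega_i)$.

\medskip
Proof. Denote by $z_1,z_2,\dots,z_{nN}$ the list
\[
p_N(-1,0),\dots,p_1(-1,0),\ p_N(-2,0),\ \dots,\ p_1(-n,0).
\]
By (\ref{pr}), $p_j(-k,0)$ is $1/t^j(-k,0)$ times a Laurent monomial in
$t(-k+1,0)$ and in the $t^{j'}(-k,0)$ with $j'>j$. This substitution is
triangular, so the $z$'s are algebraically independent over $\C$. Up to
a factor from $\C$, the function $t^i(-n,0)$ is a Laurent monomial in
the $z$'s whose last variable is $p_i(-n,0)$.

Order the monomials by total degree, and then lexicographically with
$z_1>z_2>\cdots$. Let $1\le m\le l_i$. By (\ref{sol}),
$F_{i,m}=\langle i|\,\U_{-n}\V_m^{-1}|i\rangle$. The factors of
$\V_m^{-1}$ act in the order $1,\dots,N$ repeated $m$ times. By Lemma 2,
$\V_m^{-1}|i\rangle$ is $\pm\xi_{mN}$, of weight $c^{-m}\omega_i$, plus
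vectors of greater weights with coefficients in $\C$. A vector of weight
$\mu$ contributes to $F_{i,m}$ a homogeneous polynomial of degree
$\hgt(\omega_i-\mu)$. Thus only $\xi_{mN}$ contributes in the greatest
possible degree.

The $\nu$-th factor of $\U_{-n}$ to act is $X_j(-z_\nu)$, and for
$\nu\le mN$ its index is $j=j_{mN+1-\nu}$. These factors retrace the
descending sequence backwards. The highest power of $z_1$ in
$X_N(-z_1)\xi_{mN}$ is $z_1^{k_{mN}}$, with coefficient $\pm\xi_{mN-1}$.
Continuing in this way we arrive at $\pm|i\rangle$, which the remaining
factors fix. So the leading term of $F_{i,m}$ is
\begin{equation}\label{lead}
\pm\prod_{\nu=1}^{mN}z_\nu^{\,k_{mN+1-\nu}} ,
\end{equation}
and the degree is as stated. Since $k_1=\dots=k_{i-1}=0$ and $k_i=1$,
the last variable in (\ref{lead}) is $z_{mN+1-i}=p_i(-m,0)$.

The leading monomials of the functions $t^i(-n,0)$ and $F_{i,m}$,
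$1\le m\le l_i$, thus have pairwise different last variables. Different
products of powers of these functions then have different leading
monomials, and so are linearly independent over $\C$. $\square$

\section{Integrals of the chains}

We first recall why an integral involves only one line of variables.

\medskip
{\bf Lemma 4.} If $\chi\in\K$ and $\chi_v-\chi$ depends only on the row
variables and on $t(0,1)$, then $\chi$ depends only on the row
variables. By symmetry, every $u$-integral lies in $\C$.

\medskip
Proof. For $a\le0\le b$ let $\K_{a,b}$ be generated by all $t(n,m)$ with
$a\le m\le b$. It is also generated by the row variables and the
$t(0,m)$ with $a\le m\le b$. Take the smallest such interval with
$\chi\in\K_{a,b}$. If $b\ge1$, then $\chi_v\in\K_{a,b}$, so
$\chi\in\K_{a-1,b-1}$ does not depend on $t(0,b)$. If $a\le-1$, then
$\chi=\chi_v-(\chi_v-\chi)\in\K_{a+1,b+1}$ does not depend on $t(0,a)$.
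Hence $a=b=0$. $\square$

\medskip
Let $A$ be of finite type. Let $\langle\bar\imath|$ be a nonzero
functional on $L_i$ that vanishes on all the weight spaces except the
lowest one. By (F) and Lemma 2,
$\langle\bar\imath|\V_{m_i}|i\rangle$ is a nonzero constant, and we
normalize it to be $1$. Define
\begin{equation}\label{int}
I_i=\langle\bar\imath|\,V(0,m_i)\cdots V(0,1)\,V(0,0)\,|i\rangle ,
\qquad 1\le i\le N.
\end{equation}

Proof of Proposition 2. Begin with the finite type. By (\ref{zc}),
$D_u\V_m=U(0,m)\V_mU^{-1}$. Every operator $X_j(p)$ fixes both
$|i\rangle$ and $\langle\bar\imath|$. So $I_i$ is a $u$-integral.

The lowest weight is $-\omega_{i^*}$. Hence
$\langle\bar\imath|Y_j=\langle\bar\imath|$ for $j\ne i^*$ and
$\langle\bar\imath|f_{i^*}^2=0$, which gives
\[
\langle\bar\imath|V=r_{i^*}^{-1}\langle\bar\imath|
-\langle\bar\imath|f_{i^*}Y_{i^*+1}(r_{i^*+1})\cdots Y_N(r_N).
\]
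Applying this to the leftmost factor of (\ref{int}), we obtain
\begin{equation}\label{tri}
I_i=\frac{t^{i^*}(0,m_i+1)}{t^{i^*}(0,m_i)}+Q_i .
\end{equation}
Here $Q_i$ depends only on $t(0,0),\dots,t(0,m_i)$ and on the
$t^j(0,m_i+1)$ with $j>i^*$. After a permutation of rows, the matrix
$\partial I_i/\partial t^j(0,m_i+1)$ is triangular with nonzero
diagonal. Together with the symmetry $u\leftrightarrow v$, this proves
Darboux integrability.

List the variables $t^j(0,m)$ by increasing $m$ and, for equal $m$, by
decreasing $j$. By (\ref{tri}), the last variable in $D_v^kI_i$ is
$t^{i^*}(0,m_i+k+1)$, and it enters linearly. These variables are
different for different pairs $(i,k)$. So the functions $D_v^kI_i$,
$k\in\mathbb Z$, are algebraically independent. Let
$\mathcal I\subset\C$ be the field they generate. Solving the shifts of
(\ref{tri}) successively, we express every $t^j(0,m)$ with $m\ge0$
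rationally over $\mathcal I$ through the finite set
\[
\mathbf t=\{t^j(0,m):\ 1\le j\le N,\ 0\le m\le l_j\},\qquad l_j=m_{j^*}.
\]

Let $I$ be any $u$-integral. It lies in $\C$ by Lemma 4. After a shift
in $v$ we may write $I=P(\mathbf t)/Q(\mathbf t)$ with polynomials $P,Q$
over $\mathcal I$. Apply $D_u^{-n}$ with $n>\max l_j$. It fixes $I$ and
the elements of $\mathcal I$, so
\[
P(D_u^{-n}\mathbf t)-I\,Q(D_u^{-n}\mathbf t)=0 .
\]
By Lemma 3 the set $D_u^{-n}\mathbf t$ is algebraically independent over
$\C$. Hence $P=IQ$ coefficient by coefficient, and $I\in\mathcal I$.

If $A$ is not of finite type, Lemma 3 holds with arbitrarily large
$l_j$. The argument of the last paragraph then applies to any
$u$-integral with $\mathcal I=\mathbb C$, and shows that it is constant.
$\square$

\medskip
The order of $I_i$ is $m_i+1$. By (F), all the orders equal $7$ for
$F_4$, $10$ for $E_7$ and $16$ for $E_8$. For $A_2$ one has $m_1=2$,
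$m_2=1$, and (\ref{int}) gives $I_2=r_2+r_1/r_{2,v}+1/r_{1,v}$.

The absence of integrals is not caused by the restriction to autonomous
rational functions. Let $A$ not be of finite type. Suppose that $\Phi_n$
are $C^1$ functions of positive arguments, and that
$\Phi_n(t(n,0),\dots,t(n,l))$ is independent of $n$ for every positive
solution on a rectangle $n_1\le n\le n_2$, $0\le m\le l$. Such solutions
are freely parametrized by their values on the left and lower sides. If
$n_2-n_1>l$, the values on the left and right sides are jointly
algebraically independent by Lemma 3. They therefore define a submersion
on a dense open set, which forces $d\Phi_{n_1}=0$.

\section{Affine chains}

Let $A$ be affine. The quotient of $\g'$ by its centre is a loop
algebra, possibly twisted, of a finite-dimensional simple Lie algebra
$\mathfrak s$ \cite[Theorems 7.4 and 8.3]{kac}. Setting the loop
variable equal to $1$ sends $e_j,f_j,h_j$ to nonzero elements
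$E_j,F_j,H_j$ of $\mathfrak s$. The grading by height then gives a
homomorphism
\[
\pi:\g'\to\mathfrak s[\lambda,\lambda^{-1}],\qquad
e_j\mapsto\lambda E_j,\quad f_j\mapsto\lambda^{-1}F_j,\quad
h_j\mapsto H_j .
\]
For a nontrivial finite-dimensional $\mathfrak s$-module $\M$, parts (a)
and (b) of Lemma 1 apply to $\M[\lambda,\lambda^{-1}]$. The Lax pair
becomes the pair of finite matrices
\begin{equation}\label{alax}
\begin{aligned}
U&=e^{\lambda p_NE_N}\cdots e^{\lambda p_1E_1},\\
V&=r_1^{H_1}e^{-r_1F_1/\lambda}\cdots r_N^{H_N}e^{-r_NF_N/\lambda}.
\end{aligned}
\end{equation}

We first choose $\M$. Put
\[
S_j(z)=\varphi_j\begin{pmatrix}0&z\\-1/z&0\end{pmatrix}
=(\lambda z)^{H_j}\bar s_j,\qquad
\bar s_j=e^{E_j}e^{-F_j}e^{E_j}.
\]
The elements $\bar s_j$ normalize the span $\mathfrak t$ of the $H_j$
and the lattice $\sum\mathbb ZH_j$. They permute the finitely many
weights of $\mathfrak t$ in $\mathfrak s$, and these weights span
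$\mathfrak t^*$. So some power $\bar w=(\bar s_N\cdots\bar s_1)^q$,
$q\ge1$, commutes with $\mathfrak t$, and
\[
\bigl(S_N(1)\cdots S_1(1)\bigr)^q=\lambda^H\bar w,\qquad
H\in\textstyle\sum\mathbb ZH_j .
\]
Conjugation by this element takes $\pi(\g_\alpha)$ to
$\pi(\g_{c^{-q}\alpha})$. Apply it $l$ times to $\lambda E_j$ and
compare the powers of $\lambda$. The result is
\begin{equation}\label{ht}
\hgt(c^{-ql}\alpha_j)=1+l\,\alpha_j(H).
\end{equation}
If all $\alpha_j(H)$ were zero, $c^{-q}$ would keep every simple root
positive and would be the identity, contrary to (S). Hence
$\operatorname{ad}H$ is nonzero. It is also traceless and
diagonalizable, with integer eigenvalues.

Let $d\ge1$ be the number of its positive eigenvalues, counted with
multiplicity, and take $\M=\Lambda^d\mathfrak s$. The greatest
eigenvalue $\eta$ of $H$ on $\M$ is then simple and positive. Any other
module with this property may be used instead. Let $\epsilon$ be an
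eigenvector for $\eta$, and let $\epsilon^*$ be the functional equal to
$1$ on $\epsilon$ and to $0$ on the other eigenspaces.

The functions $p_j(n,0)$ are algebraically independent, by the
triangularity noted in the proof of Lemma 3. Let $R$ be the ring of
Laurent polynomials in them. We work with formal series in
$\lambda^{-1}$, and $O(\lambda^{-l})$ denotes a series with no powers
above $\lambda^{-l}$. Put
\[
P_l=U(-1,0)\,U(-2,0)\cdots U(-ql,0).
\]
These products are asymptotically of rank one.

\medskip
{\bf Lemma 5.} There are a column $\psi=\epsilon+O(\lambda^{-1})$ with
$\epsilon^*\psi=1$ and rows $\phi_l=\theta_l\epsilon^*+O(\lambda^{-1})$,
all with coefficients in $R$ and with $\theta_l$ invertible in $R$, such
that
\begin{equation}\label{rank}
\lambda^{-l\eta}P_l=\psi\,\phi_l+O(\lambda^{-l}),\qquad l\ge1 .
\end{equation}

Proof. Let $\N$ consist of the exponentials of the series
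$\sum_{\alpha<0}x_\alpha$ with $x_\alpha\in R\otimes\pi(\g_\alpha)$.
Define $\N_j$ in the same way with the root $-\alpha_j$ omitted. By the
Campbell--Hausdorff formula these are groups of matrices of the form
$1+O(\lambda^{-1})$, and each element of $\N$ is $G e^{bf_j}$ with
$G\in\N_j$, $b\in R$. Let $z$ be invertible in $R$. The matrix $S_j(z)$
normalizes $\N_j$, since $s_j$ permutes the negative roots other than
$-\alpha_j$. A $2\times2$ computation gives
$X_j(z)=e^{f_j/z}S_j(z)e^{f_j/z}$.

Let $S$ be a product of such matrices $S_{j'}(z')$ representing an
element $w$ of the Weyl group, and let $s_jw$ be longer than $w$. Then
$w^{-1}\alpha_j>0$, so $S^{-1}e^{bf_j}S\in\N$. Consequently
\[
X_j(z)\,\N S\N\subset\N S_j(z)\,\N S\N
\subset\N S_j(z)\,\N_jS\N\subset\N S_j(z)S\N .
\]
The indices of the factors of $P_l$ form a reduced word by (S). By
induction $P_l=G_lSG_l'$, where $G_l,G_l'\in\N$ and $S$ is obtained from
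$P_l$ by replacing each $X_j$ with $S_j$. Collecting the powers of
$\lambda$ gives $S=\lambda^{lH}\Theta_l$. The matrix $\Theta_l$ is a
product of $\bar w^{\,l}$ and of factors $z^{H'}$ with
$H'\in\sum\mathbb ZH_j$. It is therefore invertible over $R$, free of
$\lambda$, and commutes with $H$. So $\epsilon$ is its eigenvector with
an invertible eigenvalue $\theta_l$. All the other eigenvalues of $H$
are at most $\eta-1$, whence
\[
\lambda^{-l\eta}P_l=\theta_l\,(G_l\epsilon)(\epsilon^*G_l')+O(\lambda^{-l}).
\]
This is (\ref{rank}) with
$\psi_l=G_l\epsilon/(\epsilon^*G_l\epsilon)$ in place of $\psi$.

Finally, $P_{l+1}=P_l\,D_u^{-ql}P_1$ and $\lambda^{-\eta}P_1=O(1)$.
Applying the first equality to $\epsilon$, we see that $\psi_{l+1}$ is a
scalar multiple of $\psi_l$ up to $O(\lambda^{-l})$. The normalization
gives $\psi_{l+1}=\psi_l+O(\lambda^{-l})$. So each coefficient of
$\psi_l$ stabilizes, and the limit $\psi$ satisfies (\ref{rank}).
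$\square$

\medskip
Proof of Proposition 3. The definition of $P_l$ and (\ref{zc}) give
\[
UP_l=(P_l)_u\,U(-ql,0),\qquad VP_l=(P_l)_v\,V(-ql,0).
\]
Substitute (\ref{rank}) and apply both sides to $\epsilon$. The degrees
of $U(-ql,0)$ and $V(-ql,0)$ in $\lambda$ are bounded by a number $b$
independent of $l$. So $U\psi\wedge\psi_u$ and $V\psi\wedge\psi_v$ are
$O(\lambda^{b-l})$ for every $l$, and hence vanish. Thus
\begin{equation}\label{eig}
U\psi=\A\,\psi_u,\qquad V\psi=\B\,\psi_v,\qquad
\A=\epsilon^*U\psi,\quad \B=\epsilon^*V\psi .
\end{equation}
Applying (\ref{zc}) to $\psi$ gives $\A_v\B=\B_u\A$.

By (\ref{eig}) and (\ref{rank}),
\[
\A(-1,0)\cdots\A(-q,0)=\epsilon^*P_1\psi(-q,0)
=\lambda^\eta\bigl(\theta_1+O(\lambda^{-1})\bigr).
\]
So the leading term of $\A$ is $\A_0\lambda^\kappa$, where
$\kappa=\eta/q>0$ and $\A_0$ is invertible in $R$. By (\ref{alax}), the
leading term of $\B$ is a Laurent monomial $\B_0$ in the $r_j$. Define
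\begin{equation}\label{gen}
\ln\frac{\A}{\A_0\lambda^\kappa}=\sum_{\nu\ge1}\rho_\nu\lambda^{-\nu},
\qquad
\ln\frac{\B}{\B_0}=\sum_{\nu\ge1}\sigma_\nu\lambda^{-\nu}.
\end{equation}
Then $\rho_\nu\in R$ and $\sigma_\nu\in R[r_1^{\pm1},\dots,r_N^{\pm1}]$.
The equality $\A_v\B=\B_u\A$ shows that each pair
$(\rho_\nu,\sigma_\nu)$ is a conservation law. The series
$\psi=\lim P_l\epsilon/(\epsilon^*P_l\epsilon)$ and $\A$ depend only on
the products $\lambda p_j(n,0)$. So $\rho_\nu$ is homogeneous of degree
$-\nu$ in the $p$'s.

Let a bar denote the value at $p_j(n,0)=1$ for all $j,n$. We claim that
$\bar\rho_\nu\ne0$ for infinitely many $\nu$. This specialization is
invariant under $D_u$, so (\ref{eig}) gives $\det(\bar\A-\bar U)=0$. In
particular $\bar\A$ is algebraic over $\mathbb C(\lambda)$. Suppose that
$\sum\bar\rho_\nu\lambda^{-\nu}$ is a finite sum. The exponential of a
nonconstant polynomial is transcendental, so the sum is zero. Then
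$\det(\bar\A_0\lambda^\kappa-\bar U)=0$ is an identity of polynomials in
$\lambda$. At $\lambda=0$ it reads $\det(-1)=0$, which is false. The
claim follows.

Keep only the laws with $\bar\rho_\nu\ne0$, and suppose that a finite
combination with density $\rho=\sum b_\nu\rho_\nu$ is trivial. By Lemma
4 the function $\chi$ depends only on the row variables. The variational
derivatives
\[
\delta_j=\sum_n D_u^{-n}\circ t^j(n,0)\frac{\partial}{\partial t^j(n,0)}
\]
satisfy $\delta_jD_u=\delta_j$, so $\delta_j\rho=0$ for all $j$.

The operator $\delta_j$ sends a nonconstant Laurent monomial to a
combination of its shifts, which is nonzero for some $j$. Hence the
coefficients of $\rho$ sum to zero over every $D_u$-orbit of nonconstant
monomials. Different monomials in the $p$'s are different monomials in
the row variables, and the degree in the $p$'s is constant on an orbit.
Summing over the orbits of degree $-\nu$ gives $b_\nu\bar\rho_\nu=0$. So
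all $b_\nu$ vanish. $\square$

\medskip
For example, for $A_1^{(1)}$ one may take $\M=\mathbb C^2$ and
$\epsilon=(0,1)^T$, with
\[
U=\begin{pmatrix}1&\lambda p_1\\ \lambda p_2&1+\lambda^2p_1p_2\end{pmatrix},
\qquad
V=\begin{pmatrix}r_1/r_2&-r_1/\lambda\\
-1/(\lambda r_2)&r_2/r_1+\lambda^{-2}\end{pmatrix}.
\]
The first component of $\psi$ is $1/(\lambda p_2(-1,0))+\cdots$, and the
first nonzero law in (\ref{gen}) is
\[
\rho_2=\frac1{p_1}\left(\frac1{p_2}+\frac1{p_2(-1,0)}\right),\qquad
\sigma_2=\frac{r_1}{r_2}\left(1-\frac1{r_2\,p_2(-1,0)}\right).
\]

\section{Growth of degrees}

The three types of matrices are also distinguished by the growth of the
solution. A related classification for $T$-systems of bipartite quivers
is given in \cite{gp}. Take $n=m+1$ and let $d_i(m)$ be the total degree
of $t^i(-n,m)/t^i(-n,0)$ in the $p_j(-k,0)$. Put $d(m)=\sum_id_i(m)$.

\medskip
{\bf Proposition 4.} The sequence $d(m)$ is bounded in finite type,
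grows quadratically in affine type, and grows exponentially in
indefinite type.

\medskip
Proof. In finite type (\ref{sol}) gives
$d_i(m)\le\hgt(\omega_i+\omega_{i^*})$. In the other cases Lemma 3 gives
\[
d(m+1)-d(m)=\sum_i\hgt(c^{-m}\beta_i),\qquad
\beta_i=\omega_i-c^{-1}\omega_i=s_N\cdots s_{i+1}\alpha_i .
\]
The $\beta_i$ form a basis of the span of the roots, and
$c^{-m}\beta_i\ge0$ by (\ref{desc}). So the sum is the value of a fixed
norm on the operator $c^{-m}$ acting in that span. In affine type this
norm grows linearly by (\ref{ht}). For an indecomposable generalized
Cartan matrix of indefinite type, every Coxeter transformation has
spectral radius greater than $1$ \cite{rin}. The norm then grows
exponentially. $\square$

\medskip
The exponential growth persists in the dynamical variables. The function
$p_k$ has degree $-a_{kj}$ in the variables with upper index $j$. So the
monomial of $t^i(-n,m)$ coming from (\ref{lead}) has degree
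$(c^{-m}\omega_i)(h_j)$ in them. The difference $d_i(m+1)-d_i(m)$ is a
fixed linear form in these numbers, so the largest of their absolute
values grows exponentially as well.

\end{document}
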